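\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bG}{\mathbf{G}}

\begin{document}
\title{Synge's theorem and even dimensional homogeneous Finsler spaces with positive flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Xu, Deng, Huang and Hu that an even dimensional coset space with an invariant Finsler metric of positive flag curvature also has an invariant Riemannian metric of positive sectional curvature. Two applications of Synge's theorem give the rank equality and Wallach's Condition (A), and no flag curvature of a homogeneous space is computed. A brief argument with the highest root then yields the list of spaces, so Wallach's classification is recovered and not assumed.
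\end{abstract}

\section{Introduction}

Few compact manifolds are known to carry Riemannian metrics of positive sectional curvature, but the homogeneous ones are completely understood. The even dimensional case is due to N.R.~Wallach \cite{Wa}; see \cite{WZ} for the history and for all dimensions. Replacing sectional curvature by flag curvature leads to the following question.

\begin{problem}
Which coset spaces carry an invariant Finsler metric of positive flag curvature?
\end{problem}

We call such a metric {\it positively curved}. Finsler metrics are not assumed to be reversible, and coset spaces have positive dimension. For even dimensions the problem was solved by M.~Xu, S.~Deng, L.~Huang and Z.~Hu \cite{XDHH}. Our aim is a simpler proof of their two theorems.

\begin{theorem}\label{thm1}
Let $H$ be a closed connected subgroup of a compact connected simply connected Lie group $G$, with $\dim G/H$ even. If $G/H$ has a positively curved $G$-invariant Finsler metric, then it has a $G$-invariant Riemannian metric of positive sectional curvature.
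\end{theorem}

\begin{theorem}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, suppose also that no nonzero ideal of $\fg=\mathrm{Lie}(G)$ lies in $\fh=\mathrm{Lie}(H)$. Then $G/H$ is one of the following:
\begin{enumerate}
\item a compact rank one symmetric space, with $(G,H)$ a symmetric pair;
\item $S^6=\mathrm{G}_2/\SU(3)$;
\item $\mathbb{C}\mathrm{P}^{2n-1}=\Sp(n)/\Sp(n-1)\mathrm{U}(1)$, $n\geq2$;
\item one of the flag manifolds $\SU(3)/T^2$, $\Sp(3)/\Sp(1)^3$, $\mathrm{F}_4/\mathrm{Spin}(8)$.
\end{enumerate}
In cases 1 and 2, every invariant Finsler metric is a multiple of the standard Riemannian metric. In cases 3 and 4, there are both Riemannian and non-Riemannian positively curved invariant metrics.
\end{theorem}

The proof in \cite{XDHH} has three parts. The equality $\mathrm{rk}\,G=\mathrm{rk}\,H$ is deduced from results on left invariant Finsler metrics. Next, Wallach's Condition (A) on the roots is deduced from a flag curvature formula, which is obtained either by Finslerian submersions or from Huang's general formula. Finally, Wallach's classification of the pairs satisfying Condition (A) is quoted.

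Later work shortened some of this; see the survey \cite{DX}. Xu and Ziller \cite{XZ} observed that the rank equality follows from the Finsler version of Weinstein's fixed point theorem. Wilking and Ziller \cite[Section 2]{WZ} reproved the Riemannian classification by an induction through the simple Lie groups, using fixed point sets of involutions and a block lemma that rests on the curvature formula. Their fixed point technique was carried to Finsler geometry in \cite{XD,XZ}. Closest to our Section 3 is \cite[Section 5]{Xu}, on geodesic orbit metrics under a weaker curvature hypothesis. There a rank two symmetric subspace is excluded by the curvature formula for symmetric Finsler spaces, and the algebraic classification is again quoted. Four dimensional fixed point sets of torus subgroups are also a basic tool in \cite{GW}.

We use the fixed point technique of these papers, but obtain both restrictions on $(G,H)$ from Synge's theorem. If the rank equality fails, a cyclic subgroup of $G$ acts freely on $G/H$. If Condition (A) fails, a totally geodesic submanifold is covered by a homogeneous $S^2\times S^2$, and the product of the two antipodal maps is automatically an isometry. The latter is the classical obstruction for $\mathbb{R}\mathrm{P}^2\times\mathbb{R}\mathrm{P}^2$. The algebraic classification then needs no induction on $G$, because one argument with the highest root treats all types other than $A_n$ whenever a long root is missing from $\fh$. Apart from Synge's theorem, we assume only textbook facts on compact Lie groups, root systems and rank one symmetric spaces, and O'Neill's formula.

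Section 2 contains standard preliminaries. Section 3 proves the rank equality and Condition (A). Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5. A reader willing to quote \cite{Wa}, as is done in \cite{XDHH}, may skip Section 4.

\section{Preliminaries}

We refer to \cite{BCS} for Finsler geometry, to \cite{He} for compact Lie groups and symmetric spaces, and to \cite[Chapter VI]{Bo} for root systems. The three lemmas of this section are well known.

\subsection{Synge's theorem}

The Finsler version of Synge's theorem goes back to Auslander \cite{Au}. A proof that does not require reversibility is in \cite[Section 8.8]{BCS}.

\begin{theorem}[Synge]\label{synge}
A compact connected oriented Finsler manifold of even dimension with positive flag curvature is simply connected.
\end{theorem}

\begin{lemma}\label{prime}
On a manifold $M$ as in Theorem \ref{synge}, every orientation preserving isometry of prime order has a fixed point.
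\end{lemma}

\begin{proof}
Otherwise the cyclic group $\Gamma$ that it generates acts freely. Then $M/\Gamma$ satisfies the hypotheses of Theorem \ref{synge} but has the nontrivial connected covering $M$.
\end{proof}

\subsection{Fixed point sets}

In local coordinates the geodesics of $(M,F)$ are the solutions of $\ddot x^i+2\bG^i(x,\dot x)=0$. The Riemann curvature $R_y$ has components
\begin{equation}\label{R}
R^i_k=2\partial_{x^k}\bG^i-y^j\partial^2_{x^jy^k}\bG^i+2\bG^j\partial^2_{y^jy^k}\bG^i-\partial_{y^j}\bG^i\,\partial_{y^k}\bG^j .
\end{equation}
Positive flag curvature means that $\langle R_yv,v\rangle_y>0$ for all linearly independent $y,v$, where $\langle\cdot,\cdot\rangle_y$ is the Hessian of $\frac12F^2$ at $y$.

Let a compact Lie group $L$ act smoothly on $M$. Each component $N$ of the fixed point set is a closed submanifold, and $T_xN$ consists of the $L$-fixed vectors of $T_xM$. For the next lemma compare \cite[Subsection 2.4]{XD}.

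\begin{lemma}\label{fix}
If $F$ is positively curved, $L$ acts by isometries and $d=\dim N\geq2$, then $F|_N$ is positively curved.
\end{lemma}

\begin{proof}
A geodesic with initial vector in $TN$ is fixed by $L$. So it stays in $N$, and being critical for the energy it is a geodesic of $F|_N$. Take coordinates with $N=\{x^{d+1}=\cdots=x^n=0\}$. Along $TN\backslash0$, the $\bG^i$ with $i\le d$ are then the coefficients for $F|_N$, and the other $\bG^i$ vanish. For $k\leq d<j$ we thus have $y^j=\bG^j=\partial_{y^k}\bG^j=0$ there, so the terms of (\ref{R}) with $j>d$ drop out. Hence $R_y$ restricts to the Riemann curvature of $F|_N$. Clearly $\langle\cdot,\cdot\rangle_y$ restricts to the Hessian for $F|_N$.
\end{proof}

\subsection{Closed sets of roots}

Let $\Delta$ be a reduced root system. A subset $\Psi=-\Psi$ of $\Delta$ is {\it closed} if it contains every root that is a sum of two of its elements. Two roots $\alpha\neq\pm\beta$ are {\it strongly orthogonal} if neither $\alpha+\beta$ nor $\alpha-\beta$ is a root. In that case $\{\pm\alpha,\pm\beta\}$ is closed. We write $\Z\Psi$ for the lattice generated by $\Psi$.

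\begin{lemma}\label{lattice}
If $\Psi$ is closed, then $\Delta\cap\Z\Psi=\Psi$.
\end{lemma}

\begin{proof}
Let $\gamma=\psi_1+\cdots+\psi_k$ be a root, with all $\psi_i\in\Psi$. Since $(\gamma,\gamma)>0$, we have $(\gamma,\psi_i)>0$ for some $i$. So either $\gamma=\psi_i$, or $\gamma-\psi_i$ is a root. In the second case $\gamma-\psi_i\in\Psi$ by induction on $k$, and then $\gamma\in\Psi$.
\end{proof}

\section{The rank equality and Condition (A)}

In this section $G$ and $H$ are as in Theorem \ref{thm1}, and $F$ is a positively curved invariant Finsler metric on $M=G/H$. Since $M$ is simply connected, it is orientable. Since $G$ is connected, it preserves the orientation.

\begin{lemma}\label{rank}
$H$ contains a maximal torus of $G$.
\end{lemma}

\begin{proof}
Let $T_H\subset T$ be maximal tori of $H$ and $G$, and suppose that $\dim T_H<r=\dim T$. Let $W$ be the Weyl group of $G$, and choose a prime $p>|W|$. An element of $T$ with a fixed point in $M$ is conjugate to an element of $H$, hence to an element of $T_H$. It therefore lies in $W\cdot T_H$, because conjugate elements of $T$ are $W$-conjugate. Of the $p^r$ elements $t\in T$ with $t^p=e$, at most $|W|p^{r-1}<p^r$ lie in $W\cdot T_H$. Any of the others contradicts Lemma \ref{prime}.
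\end{proof}

Fix a maximal torus $T\subset H$ of $G$, and regard the set $\Delta$ of roots as a set of characters of $T$. Let $\fm$ be the orthogonal complement of $\fh$ for a bi-invariant inner product, identified with $T_oM$ at $o=eH$. The real root planes $\fg_{\pm\alpha}$ are inequivalent irreducible $T$-modules, so each lies in $\fh$ or in $\fm$. This splits $\Delta$ as $\Delta_\fh\sqcup\Delta_\fm$, and $\Delta_\fh$ is closed. Following Wallach, we say that $(G,H)$ satisfies {\it Condition (A)} if no two roots in $\Delta_\fm$ are strongly orthogonal.

\begin{lemma}\label{condA}
The pair $(G,H)$ satisfies Condition (A).
\end{lemma}

\begin{proof}
Suppose that $\alpha,\beta\in\Delta_\fm$ are strongly orthogonal. Let $L\subset T$ be the intersection of the kernels of the characters $\alpha$ and $\beta$; it need not be connected. The characters of $T$ that are trivial on $L$ are those in $\Z\alpha+\Z\beta$. By Lemma \ref{lattice}, the only roots among them are $\pm\alpha,\pm\beta$. So the component $N$ of the fixed point set of $L$ through $o$ has
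$$T_oN=\fg_{\pm\alpha}+\fg_{\pm\beta},$$
and $N$ is positively curved by Lemma \ref{fix}.

The planes $\fg_{\pm\alpha}$ and $\fg_{\pm\beta}$ commute, and each generates a copy of $\mathfrak{su}(2)$ fixed by $\mathrm{Ad}(L)$. They give an isometric action of $\SU(2)\times\SU(2)$ on $M$ that commutes with $L$. The orbit of $o$ is a compact four dimensional submanifold of $N$, so it equals $N$. The isotropy group at $o$ has identity component $\mathrm{U}(1)\times\mathrm{U}(1)$. Hence there is an equivariant covering $S^2\times S^2\to N$, and $F$ pulls back to a positively curved metric on $S^2\times S^2$ that is invariant under the rotations of each factor.

Consider the involution $\tau(x,x')=(-x,-x')$ of $S^2\times S^2$. If $x\in S^2\subset\mathbb{R}^3$ and $v\in T_xS^2$, the half turn about an axis perpendicular to $x$ and $v$ takes $(x,v)$ to $(-x,-v)$. Applying this in each factor, we see that $\tau_*$ moves every tangent vector within its $\SU(2)\times\SU(2)$-orbit. Thus $\tau$ is an isometry. It preserves the orientation and has no fixed point, which contradicts Lemma \ref{prime}.
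\end{proof}

\section{Proof of Theorem \ref{thm1}}

Roots of different simple factors of $G$ are strongly orthogonal. By Condition (A), all of $\Delta_\fm$ belongs to one factor. The other factors lie in $H$ and act trivially on $G/H$, so we may discard them and assume that $G$ is simple.

\subsection{The pairs satisfying Condition (A)}

The next statement is due to Wallach \cite[Proposition 6.1]{Wa}. Case 2 of the proof uses the familiar grading by the highest root, as in Wolf's work \cite{Wo} on quaternionic symmetric spaces.

\begin{proposition}\label{list}
Let $G$ be simple and simply connected, and let $H\neq G$ be a closed connected subgroup of maximal rank satisfying Condition (A). Then $G/H$ is in the list of Theorem \ref{thm2}.
\end{proposition}

\begin{proof}
The set $\Delta_\fh$ determines $H$. Since $\Delta_\fh\neq\Delta$, Lemma \ref{lattice} gives
\begin{equation}\label{proper}
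\Z\Delta_\fh\neq\Z\Delta .
\end{equation}
If all roots have the same length, we call them long.

\smallskip
{\it Case 1: $\Delta=\{e_i-e_j\mid i\ne j\}$ has type $A_n$.} Write $i\sim j$ if $i=j$ or $e_i-e_j\in\Delta_\fh$. This is an equivalence relation with at least two classes. Form a graph by joining inequivalent indices. It has no isolated vertex, and any two edges meet, since disjoint edges would give strongly orthogonal roots in $\Delta_\fm$. So it is a star or a triangle. Accordingly $G/H$ is $\mathbb{C}\mathrm{P}^n$ or $\SU(3)/T^2$.

\smallskip
{\it Case 2: $\Delta$ is not of type $A_n$, and $\Delta_\fm$ contains a long root $\alpha$.} If a root $\gamma$ is orthogonal to $\alpha$, then $\alpha\pm\gamma$ are too long to be roots, so $\gamma\in\Delta_\fh$ by Condition (A).

Choose simple roots for which $\alpha$ is the highest root. Outside type $A_n$, the extended Dynkin diagrams show that exactly one simple root $\sigma$ is not orthogonal to $\alpha$. All the other simple roots lie in $\Delta_\fh$. As $\alpha$ is long, the number $c(\gamma)=2(\gamma,\alpha)/(\alpha,\alpha)$ is $0$ or $\pm1$ for each root $\gamma\neq\pm\alpha$. In particular $c(\sigma)=1$, so $c(\gamma)$ is the coefficient of $\sigma$ in $\gamma$. A root $\gamma\in\Delta_\fh$ with $c(\gamma)=\pm1$ would put $\sigma$ in $\Z\Delta_\fh$, contrary to (\ref{proper}). Therefore
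$$\Delta_\fh=\Delta\cap\alpha^\perp,\qquad \mathrm{span}\,\Delta_\fh=\alpha^\perp .$$
This argument applies to every long root in $\Delta_\fm$, so $\pm\alpha$ are the only ones. All other long roots are thus orthogonal to $\alpha$. The only type other than $A_n$ with this property is $C_n$, $n\geq2$ (including $B_2=C_2$). Taking $\alpha=2e_1$, we get $G/H=\Sp(n)/\Sp(n-1)\mathrm{U}(1)$.

\smallskip
{\it Case 3: $\Delta_\fh$ contains the set $\Delta_l$ of all long roots.} Then there are two root lengths.

For $B_n$, $G_2$ and $F_4$, the set $\Delta_l$ is closed of type $D_n$, $A_2$ and $D_4$, and $\Z\Delta/\Z\Delta_l$ is $\Z_2$, $\Z_3$ and $\Z_2\times\Z_2$, respectively. By Lemma \ref{lattice} and (\ref{proper}), $\Delta_\fh$ is determined by the proper subgroup $\Z\Delta_\fh/\Z\Delta_l$. The trivial subgroup gives $S^{2n}$, $\mathrm{G}_2/\SU(3)$ and $\mathrm{F}_4/\mathrm{Spin}(8)$. For $F_4$ there are also three subgroups of order two. They are permuted transitively by the Weyl group and give the Cayley plane $\mathrm{F}_4/\mathrm{Spin}(9)$.

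For $C_n$, $n\geq3$, all $\pm2e_i$ lie in $\Delta_\fh$. So $e_i-e_j\in\Delta_\fh$ if and only if $e_i+e_j\in\Delta_\fh$, and $\Delta_\fh$ is determined by the graph defined as in Case 1. Again this is a star or a triangle, and $G/H$ is $\mathbb{H}\mathrm{P}^{n-1}$ or $\Sp(3)/\Sp(1)^3$.
\end{proof}

\subsection{The Riemannian metrics}

In cases 1--3 of Theorem \ref{thm2}, the standard metric of the rank one symmetric space is $G$-invariant and positively curved. The metrics on the flag manifolds were found by Wallach \cite{Wa}. For completeness we recall Eschenburg's argument by a Cheeger deformation; see \cite{Zi}.

\begin{lemma}\label{flag}
Each of the three flag manifolds has an invariant Riemannian metric of positive sectional curvature.
\end{lemma}

\begin{proof}
The three edges of the triangle, or the three subgroups of order two for $F_4$, give an orthogonal $H$-invariant splitting $\fm=\fm_1+\fm_2+\fm_3$. Each $(\fg,\fh+\fm_i)$ is the rank one symmetric pair of the complex, quaternionic or Cayley projective plane. So for $\{i,j,k\}=\{1,2,3\}$ we have $[\fm_i,\fm_j]\subset\fm_k$, and
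\begin{equation}\label{rankone}
\mbox{commuting vectors in $\fm_i+\fm_j$ are linearly dependent.}
\end{equation}

Let $K\supset H$ be the closed connected subgroup with Lie algebra $\fk=\fh+\fm_1$, and give $G\times K$ the product of the bi-invariant metrics. The fibers of the map $(g,k)\mapsto gk^{-1}H$ are the orbits of the free isometric action $(a,h)\cdot(g,k)=(ga^{-1},hka^{-1})$ of $K\times H$. So this map is a Riemannian submersion onto a $G$-invariant metric on $G/H$. The horizontal vectors at $(e,e)$ are the pairs $(X,-X_1)$ with $X\in\fm$, where $X_i$ denotes the $\fm_i$-component. By O'Neill's formula, it suffices to show that there are no linearly independent $X,Y\in\fm$ with $[X,Y]=[X_1,Y_1]=0$.

Given such $X,Y$, the vectors $X_1,Y_1$ are dependent by (\ref{rankone}). After a change of basis of the plane, $Y_1=0$. Then $[X-X_1,Y]\in\fk$ and $[X_1,Y]\in\fk^\perp$ both vanish. By (\ref{rankone}), $X-X_1$ is a multiple of $Y$, so $X_1\neq0$. Finally $[X_1,Y_2]\in\fm_3$ and $[X_1,Y_3]\in\fm_2$ both vanish, and (\ref{rankone}) forces $Y_2=Y_3=0$. Thus $Y=0$, a contradiction.
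\end{proof}

By Lemmas \ref{rank} and \ref{condA}, Proposition \ref{list} applies to $G/H$. Every space in its list has a positively curved invariant Riemannian metric, and Theorem \ref{thm1} follows.

\section{Proof of Theorem \ref{thm2}}

Under the additional hypothesis, no factor of $G$ is discarded at the start of Section 4. So $G$ is simple, and Proposition \ref{list} gives the list. In cases 1 and 2, $H$ is transitive on the unit sphere of $\fm$, so an invariant Minkowski norm is a multiple of the Euclidean one.

In cases 3 and 4 we perturb a Riemannian metric, as in \cite{XDHH}. Let $Q$ be the quadratic form on $\fm$ of a positively curved invariant Riemannian metric. The $H$-module $\fm$ is reducible, since it contains $\fg_{\pm2e_1}$ in case 3 and $\fm_1$ in case 4. Hence there is a nontrivial $Q$-orthogonal invariant splitting $\fm=V_1+V_2$. Write $Q=Q_1+Q_2$ accordingly, and put
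$$F_\varepsilon^2=Q+\varepsilon\sqrt{Q_1^2+Q_2^2},\qquad \varepsilon\geq0 .$$
This function is $H$-invariant, homogeneous of degree two, and smooth in $\varepsilon$ and $y\in\fm\backslash\{0\}$. The set of $Q$-orthonormal pairs in $\fm$ is compact. So for small $\varepsilon$, continuity shows that $F_\varepsilon$ is a Minkowski norm and that the invariant metric it defines is positively curved. On a plane spanned by unit vectors of $V_1$ and $V_2$ we have $F_\varepsilon^2=s^2+t^2+\varepsilon\sqrt{s^4+t^4}$, which is not a quadratic form for $\varepsilon>0$. The metric is therefore non-Riemannian, and Theorem \ref{thm2} is proved.

\begin{thebibliography}{XDHH}
\bibitem[Au]{Au} L. Auslander, On curvature in Finsler geometry, Trans. Amer. Math. Soc. 79 (1955), 378--388.
\bibitem[BCS]{BCS} D. Bao, S.S. Chern and Z. Shen, An Introduction to Riemann--Finsler Geometry, Springer, 2000.
\bibitem[Bo]{Bo} N. Bourbaki, Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6, Hermann, 1968.
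\bibitem[DX]{DX} S. Deng and M. Xu, Recent progress on homogeneous Finsler spaces with positive curvature, arXiv:1612.08372.
\bibitem[GW]{GW} O. Goertsches and M. Wiemeler, Positively curved GKM-manifolds, arXiv:1402.2397.
\bibitem[He]{He} S. Helgason, Differential Geometry, Lie Groups, and Symmetric Spaces, Academic Press, 1978.
\bibitem[Wa]{Wa} N.R. Wallach, Compact homogeneous Riemannian manifolds with strictly positive curvature, Ann. of Math. 96 (1972), 277--295.
\bibitem[WZ]{WZ} B. Wilking and W. Ziller, Revisiting homogeneous spaces with positive curvature, J. Reine Angew. Math. 738 (2018), 313--328; section numbers refer to arXiv:1503.06256.
\bibitem[Wo]{Wo} J.A. Wolf, Complex homogeneous contact manifolds and quaternionic symmetric spaces, J. Math. Mech. 14 (1965), 1033--1047.
\bibitem[Xu]{Xu} M. Xu, Geodesic orbit Finsler space with $K\geq0$ and the (FP) condition, arXiv:1907.05985.
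\bibitem[XD]{XD} M. Xu and S. Deng, Towards the classification of odd dimensional homogeneous reversible Finsler spaces with positive flag curvature, arXiv:1504.03018.
\bibitem[XDHH]{XDHH} M. Xu, S. Deng, L. Huang and Z. Hu, Even dimensional homogeneous Finsler spaces with positive flag curvature, arXiv:1407.3582.
\bibitem[XZ]{XZ} M. Xu and W. Ziller, Reversible homogeneous Finsler metrics with positive flag curvature, arXiv:1606.02474.
\bibitem[Zi]{Zi} W. Ziller, Examples of Riemannian manifolds with non-negative sectional curvature, arXiv:math/0701389.
\end{thebibliography}

\end{document}
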